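# Beyond depth-1 separation: guarded graded logics, and why the guards are necessary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ford, Milius and Schröder proved that a graded modal logic characterizes a behavioural preorder if it is depth-0 and depth-1 separating. We allow a modality to carry a *guard*, a constraint on its arguments, and obtain a necessary and sufficient condition for a logic with their conclusion to exist. For trace semantics over any enriched monad, one modality with a syntactic guard suffices.

We then prove that guards cannot be avoided. For probabilistic trace inclusion over non-discretely ordered labels, no unguarded graded logic with finite-dimensional truth values is expressive. For probabilistic trace distance over non-discrete metric labels, no unguarded coalgebraic modal logic is characteristic, whatever the finite arities of its modalities. The last result answers an open problem of Forster et al. (CSL 2025).

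## 1. Introduction

### Previous results

The main theorem of Ford, Milius and Schröder [FMS], which extends [DMS], concerns a depth-1 graded monad $(M_n)$ on posets. If a graded logic is depth-0 and depth-1 separating, then its depth-$n$ formulae jointly reflect the order of $M_n1$ for every $n$. We call this conclusion *depthwise expressiveness*. One application is a $[0,1]$-valued characteristic logic for probabilistic trace inclusion over discrete labels.

The strongest later results I know of are the following.

- Forster et al. [F24] extend the criterion to quantale-valued distances. They show that Eilenberg–Moore semantics essentially always has a characteristic logic. This does not cover labels that carry a metric.
- Forster et al. [F25] give a more flexible criterion, parametrized by an induction invariant, and apply it to metric and fuzzy traces. They also show that probabilistic metric trace distance has no characteristic logic with *unary* modalities. They leave higher arities as an open problem [F25, Section 3].

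### New results

We call the graded logics of these papers *ordinary*.

- **Theorem A (exact criterion).** On posets or metric spaces, a depthwise expressive guarded logic with truth values in $\Omega$ exists if and only if every $M_n1$ embeds in a power of $\Omega$. Proposition 1 identifies, for finite $\Omega$, what the hypothesis of [FMS] demands beyond this.
- **Theorem B (traces).** For trace semantics over any enriched monad and any label space, a single guarded modality defines every homomorphism $M_n1\to\Omega$. This gives characteristic logics for probabilistic traces over ordered or metric labels.
- **Theorem C (guards are necessary for preorders).** If two distinct labels are comparable, no ordinary graded logic with finite-dimensional truth values characterizes probabilistic trace inclusion.
- **Theorem D (the open problem).** If two labels have distance strictly between 0 and 1, no coalgebraic modal logic with modalities of finite arities, graded or not, characterizes probabilistic trace distance.

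So Theorems A and B cover semantics that no refinement of the earlier criteria can reach with these truth values. Their proofs are short, and most of the work is in Theorems C and D. Theorem A is an existence theorem. It does not decide whether a prescribed logic is expressive.

Guards are modelled on the structured arities of Kelly and Power [KP]. Such arities are used for algebraic operations in [FMS] and in positive coalgebraic logic [KKV].

## 2. Guarded graded logics

Let $\mathcal C$ be either $\mathsf{Pos}$ or the category $\mathsf{Met}$ of 1-bounded metric spaces and nonexpansive maps. On a poset, put $d(x,y)=0$ if $x\le y$, and $d(x,y)=1$ otherwise. In both categories the morphisms are then the nonexpansive maps.

Products and the space $[X,Y]$ of morphisms carry the supremum distance. The tensor $X\otimes Y$ is the set $X\times Y$ with distance $\min(1,d_X+d_Y)$. A family $(f_i)$ of morphisms on $X$ is *initial* if $d(x,y)=\sup_i d(f_ix,f_iy)$ for all $x,y$. In $\mathsf{Pos}$ this means jointly order-reflecting. An *embedding* is a morphism that is initial on its own.

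Let $(M_n,\eta,\mu^{n,k})$ be a graded monad on $\mathcal C$. *Algebra* and *homomorphism* refer to the monad $M_0$. We assume that the graded monad is *depth-1*, meaning that

$$M_1M_0M_nX\rightrightarrows M_1M_nX\xrightarrow{\mu^{1,n}}M_{n+1}X \tag{1}$$

is a coequalizer of algebras. The parallel maps are $\mu^{1,0}M_n$ and $M_1\mu^{0,n}$.

Fix a functor $G$ and a natural transformation $\alpha:G\to M_1$. A coalgebra $\gamma:X\to GX$ has behaviour maps $\beta_n:X\to M_n1$ given by

$$\beta_0=\eta_1\circ{!},\qquad \beta_{n+1}=\mu^{1,n}\circ M_1\beta_n\circ\alpha\circ\gamma .$$

The behavioural distance is $\sup_n d(\beta_nx,\beta_ny)$. In $\mathsf{Pos}$ it vanishes exactly when $y$ refines $x$.

Fix an algebra $\Omega$ of truth values.

**Definition.** A *guarded logic* consists of:

- a set of constants $c\in\Omega$;
- a set of propositional operators, which are homomorphisms $\Omega^k\to\Omega$;
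- a set of modalities.

A modality has an arity $I$ and a *guard* $B$, which is a subalgebra of $\Omega^I$ with the induced distance. Write $o_B$ for the structure map of $B$. The modality is a homomorphism $L:M_1B\to\Omega$ such that

$$L\circ\mu^{1,0}_B=L\circ M_1o_B. \tag{2}$$

The logic is *ordinary* if every arity $I$ is finite and every guard is all of $\Omega^I$. These are the graded logics of [FMS], polyadic modalities included.

We define formulae of depth $n$ together with homomorphisms $[\![\varphi]\!]:M_n1\to\Omega$. A constant $c$ has depth 0 and denotes the homomorphism sending the generator of $M_01$ to $c$. Propositional operators act pointwise on formulae of equal depth.

Suppose that $(\varphi_i)_{i\in I}$ have depth $n$ and that $f=\langle[\![\varphi_i]\!]\rangle_i$ takes values in $B$. Then $L(\varphi_i)_i$ is a formula of depth $n+1$, whose meaning is determined by

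$$[\![L(\varphi_i)_i]\!]\circ\mu^{1,n}=L\circ M_1f. \tag{3}$$

This is well defined because, by (2), the right side coequalizes the parallel pair in (1).

On a coalgebra, put $[\![\varphi]\!]_\gamma=[\![\varphi]\!]\circ\beta_n$. Equation (3) gives the usual compositional clause

$$[\![L(\varphi_i)_i]\!]_\gamma=L\circ\alpha_B\circ G\langle[\![\varphi_i]\!]_\gamma\rangle_i\circ\gamma .$$

Every formula is nonexpansive for the behavioural distance. The logic is *characteristic* if that distance equals $\sup_\varphi d([\![\varphi]\!]_\gamma x,[\![\varphi]\!]_\gamma y)$. It is *depthwise expressive* if, for each $n$, the depth-$n$ formulae form an initial family on $M_n1$. A depthwise expressive logic is characteristic.

## 3. The exact criterion

Call an algebra *separated* if its homomorphisms to $\Omega$ form an initial family. Equivalently, it embeds homomorphically in a power of $\Omega$.

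**Theorem A.** *The following are equivalent.*

1. *Some guarded logic over $\Omega$ is depthwise expressive.*
2. *Every $M_n1$ is separated.*

*In that case the logic can be chosen to define every homomorphism $M_n1\to\Omega$. Its arities can be chosen finite if each $M_n1$ embeds in a finite power of $\Omega$. This follows from condition 2 whenever the $M_n1$ are finite posets.*

*Proof.* Formulae denote homomorphisms, so 1 implies 2.

Conversely, choose homomorphic embeddings $e_n:M_n1\to\Omega^{I_n}$. Each is an isomorphism onto a subalgebra $B_n$. Take all elements of $\Omega$ as constants. For each homomorphism $h:M_{n+1}1\to\Omega$, take the modality with guard $B_n$ given by

$$L_h=h\circ\mu^{1,n}\circ M_1e_n^{-1}.$$

It satisfies (2) because $e_n^{-1}$ is a homomorphism and (1) commutes.

Every homomorphism on $M_01$ is defined by a constant. Suppose every homomorphism on $M_n1$ is definable, and let $\varphi_i$ define the components of $e_n$. Then $L_h(\varphi_i)_i$ is a formula, and it defines $h$ by (3). By induction all homomorphisms are definable, and condition 2 says that they form initial families. ∎

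We now compare this with the hypothesis of [FMS]. Let $\mathcal C=\mathsf{Pos}$ and let the graded monad be finitary. For an algebra $A$, let $\overline MA$ be the coequalizer of $\mu^{1,0}_A$ and $M_1o_A$. An ordinary $k$-ary modality is the same thing as a homomorphism $\overline M(\Omega^k)\to\Omega$.

*Depth-1 separation* is the following condition. For every algebra $A$ and every initial family $\mathfrak A$ of homomorphisms $A\to\Omega$ closed under the propositional operators, the maps $L\circ\overline M\langle f_1,\dots,f_k\rangle$ with $f_i\in\mathfrak A$ form an initial family.

**Proposition 1.** *Let $\Omega$ be finite. An ordinary depth-1 separating logic exists if and only if $\overline M$ preserves separated algebras and embeddings between them.*

*Proof.* Suppose such a logic exists, and let $e:A\to A'$ be an embedding of separated algebras. Apply the condition to the family of all $h\circ e$, where $h:A'\to\Omega$ is a homomorphism. We obtain an initial family of homomorphisms $\overline MA\to\Omega$ that all factor through $\overline Me$. So $\overline MA$ is separated and $\overline Me$ is an embedding.

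Conversely, take all ordinary modalities, as Schröder does for branching time [S08]. Let $\mathfrak A$ be initial on $A$, and let $t\not\le s$ in $\overline MA$.

Regard $A$ as a subalgebra of $\Omega^{\mathfrak A}$. For a finite partition of $\mathfrak A$, the tuples constant on each class form a finite subalgebra. Since $\Omega$ is finite, it follows that $A$ is a directed union of finite subalgebras. The functor $\overline M$ is a coequalizer of finitary functors, so $t$ and $s$ come from $\overline MA'$ for some finite subalgebra $A'$.

Some finite tuple $f$ from $\mathfrak A$ embeds $A'$ in $\Omega^k$. Preservation of embeddings gives $\overline Mf(t)\not\le\overline Mf(s)$. Since $\overline M(\Omega^k)$ is separated, some modality witnesses this. ∎

Theorem A drops the requirement on embeddings, and it needs separation only for the algebras $M_n1$.

## 4. Trace semantics needs one modality

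The modalities in Theorem A depend on the depth. For trace semantics one modality serves all depths.

Let $T$ be an *enriched* monad on $\mathcal C$, meaning that $d(Tf,Tg)\le d(f,g)$. Let $\mathcal A\in\mathcal C$ be a nonempty space of labels, with tensor powers $\mathcal A^n$. Trace semantics [MPS] is given by

$$M_nX=T(\mathcal A^n\otimes X),\qquad G=M_1,\qquad \alpha=\mathrm{id}.$$

The multiplication $\mu^{n,k}$ is the homomorphism extending $(u,t)\mapsto T(u\cdot{-})(t)$, where $u\cdot{-}$ prefixes the word $u$. This graded monad is depth-1: for $Y=\mathcal A^n\otimes X$, the fork (1) is split by $M_1\eta_Y$ and $M_1T\eta_Y$.

Write $f^\sharp:TY\to\Omega$ for the homomorphism extending $f:Y\to\Omega$. Enrichment and the identity $f=f^\sharp\circ\eta$ give

$$d(f^\sharp,g^\sharp)=d(f,g). \tag{4}$$

We define a logic $\mathcal L_\nabla$ together with a syntactic distance $\Delta$ between formulae of equal depth.

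- The formulae of depth 0 are the elements of $\Omega$, and $\Delta=d$ on them.
- For formulae $(\varphi_a)_{a\in\mathcal A}$ of equal depth, $\nabla(\varphi_a)_a$ is a formula provided that $\Delta(\varphi_a,\varphi_b)\le d(a,b)$ for all $a,b$.
- $\Delta(\nabla(\varphi_a)_a,\nabla(\psi_a)_a)=\sup_a\Delta(\varphi_a,\psi_a)$.

The modality $\nabla$ has guard $[\mathcal A,\Omega]$. It is interpreted as $\mathrm{ev}^\sharp$, where $\mathrm{ev}:\mathcal A\otimes[\mathcal A,\Omega]\to\Omega$ is evaluation. On probabilistic systems it says: take a step, evaluate $\varphi_a$ at the successor if the label was $a$, and take the expectation.

**Theorem B.** *The logic $\mathcal L_\nabla$ is a guarded logic that defines every homomorphism $M_n1\to\Omega$. Hence it is depthwise expressive if and only if every $T(\mathcal A^n)$ is separated.*

*If $\mathcal A$ is finite, an ordinary logic has the same property in either of these cases:*

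- *$\mathcal A$ is discrete, meaning that distinct labels have distance 1;*
- *$\mathcal C=\mathsf{Pos}$, and $\Omega$ has a binary join that is a homomorphism.*

*Proof.* Put $B=[\mathcal A,\Omega]$. By (4), $d(\mathrm{ev}_a^\sharp,\mathrm{ev}_b^\sharp)\le d(a,b)$. So $B$ is a subalgebra of $\Omega^{|\mathcal A|}$, with $o_B(t)(a)=\mathrm{ev}_a^\sharp(t)$. Both sides of (2) are homomorphisms on $T(\mathcal A\otimes TB)$, and both send the generator $(a,t)$ to $\mathrm{ev}_a^\sharp(t)$. Hence (2) holds.

Write $[\![\varphi]\!]=f_\varphi^\sharp$ with $f_\varphi:\mathcal A^n\to\Omega$. Evaluating (3) on generators gives

$$f_{\nabla(\varphi_a)_a}(aw)=f_{\varphi_a}(w).$$

By induction, $\Delta(\varphi,\psi)=d(f_\varphi,f_\psi)$. By (4), the syntactic side condition is therefore exactly the guard.

Let $f:\mathcal A^{n+1}\to\Omega$ be a morphism. Its sections $f_a=f(a\cdot{-})$ are morphisms with $d(f_a,f_b)\le d(a,b)$. So by induction every morphism is some $f_\varphi$, and every homomorphism is definable.

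In the two listed cases there is a homomorphic retraction $R:\Omega^{|\mathcal A|}\to B$. It is the identity in the first case, and $R(r)_a=\bigvee_{c\le a}r_c$ in the second. The ordinary modality $\nabla\circ M_1R$ agrees with $\nabla$ on arguments that satisfy the guard. ∎

Two instances matter below. In both, $\Omega=[0,1]$ with expectation as its algebra structure.

**Probabilistic trace inclusion.** Let $T=\mathcal S$ be the monad of finitely supported subdistributions on $\mathsf{Pos}$. Here $\xi\le\zeta$ if and only if $\xi(U)\le\zeta(U)$ for all up-sets $U$. By the splitting lemma [JP], this is the order used in [FMS]. Indicators of up-sets show that every $\mathcal SY$ is separated.

**Probabilistic trace distance.** Let $T=\mathcal D$ be the monad of finitely supported distributions on $\mathsf{Met}$, with the Kantorovich distance. This distance is the least cost of a coupling. By Kantorovich–Rubinstein duality, it is also the largest difference between the expectations of a nonexpansive map into $[0,1]$. So every $\mathcal DY$ is separated.

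Thus $\mathcal L_\nabla$ is characteristic for both semantics over every label space. Its modality has finite arity when $\mathcal A$ is finite.

## 5. Ordinary graded logics fail for ordered labels

Say that an $\mathcal S$-algebra $\Omega$ has *dimension at most $D$* if its carrier is a convex subset of $\mathbb R^D$ containing $0$, with subconvex combinations computed in $\mathbb R^D$. Its order is arbitrary, subject to the structure map being monotone. This monotonicity implies that $0$ is the least element and that subconvex combinations are monotone in each argument.

**Theorem C.** *Suppose $a<b$ in $\mathcal A$, and let $2^N>D\ge1$. There is a finite acyclic probabilistic system of depth $2N$ with states $x,y$ such that:*

1. *$y$ does not refine $x$ under probabilistic trace inclusion;*
2. *$[\![\varphi]\!]_\gamma(x)\le[\![\varphi]\!]_\gamma(y)$ for every formula of every ordinary graded logic whose truth algebra has dimension at most $D$.*

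So no finite dimension suffices, and systems of depth $2N$ already require dimension $2^N$. The proof adapts the rank method familiar from weighted automata and communication complexity.

*Proof.* **Step 1: the states.** Let $W=\{a,b\}^N$ and $P=W\times W\subseteq\mathcal A^{2N}$. The poset $P$ has top element $\top=b^{2N}$. Regard functions $P\to\mathbb R$ as $W\times W$ matrices, and let $K$ be the cone of nonnegative monotone ones.

Define $g_0\in K$ by $g_0(u,w)=0$ if $u_i=w_i=a$ for some $i$, and $g_0(u,w)=1$ otherwise. This is the $N$-th Kronecker power of $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, so it has rank $2^N$.

The set
$$Z=\{g\in K: g(\top)=1,\ \operatorname{rank}g\le D\}$$
is a compact subset of $[0,1]^P$. The point $g_0$ is a vertex of this cube and is not in $Z$. So it lies outside the compact set $\operatorname{conv}Z$, and an affine functional separates the two. Since $g(\top)=1$ on $Z\cup\{g_0\}$, we may take the functional to be linear.

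After scaling, the functional is the pairing with $\zeta-\xi$ for some $\xi,\zeta\in\mathcal SP$. Thus $\langle\xi,g_0\rangle>\langle\zeta,g_0\rangle$, while

$$\langle\zeta-\xi,g\rangle\ge0\quad\text{for every }g\in K\text{ of rank at most }D. \tag{5}$$

Choose $0<\varepsilon<\frac12\langle\xi-\zeta,g_0\rangle$, so that $\varepsilon<\frac12$. Put

$$\xi'=\tfrac12\xi,\qquad \zeta'=\tfrac12\zeta+\varepsilon\delta_\top .$$

Let $x$ and $y$ be states that choose a word according to $\xi'$ and $\zeta'$ respectively, emit it, and halt. Order the state space discretely. The up-set generated by $g_0^{-1}(1)$ has more mass under $\xi'$ than under $\zeta'$. This proves claim 1.

**Step 2: decomposing a formula.** Let $\varphi$ have depth $n$. If $n>2N$, it has value $0$ at both states, so assume $n\le2N$.

For $p\in P$, let $F(p)$ be the value of $f_\varphi$ on the length-$n$ prefix of $p$. Extend $F$ linearly to subdistributions. The values of $\varphi$ at $x$ and $y$ are $F(\xi')$ and $F(\zeta')$.

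We claim that $F$ is a finite sum $\sum_iF_i$ of monotone maps $F_i:P\to\Omega$ such that:

- $F_i\le F$ pointwise;
- $\lambda\circ F_i$ has rank at most $D$ for every linear $\lambda:\mathbb R^D\to\mathbb R$.

If $n\le N$, then $F(u,w)$ does not depend on $w$, and $F_1=F$ works.

Suppose $n>N$. For a modality $L$ and a label $c$, put $L_c(r)=L(\delta_{(c,r)})$. This is monotone in $(c,r)$, and by (2) it is a homomorphism in $r$. By (3),

$$f_{L(\chi_1,\dots,\chi_m)}(cw)=L_c\bigl(f_{\chi_1}(w),\dots,f_{\chi_m}(w)\bigr).$$

Let $\psi_1,\dots,\psi_k$ be the subformulae of $\varphi$ that lie under exactly $N$ modalities. Let $r_i(w)$ be the value of $f_{\psi_i}$ on the length-$(n-N)$ prefix of $w$. Unfolding the outer $N$ layers of $\varphi$ gives

$$F(u,w)=H_u\bigl(r_1(w),\dots,r_k(w)\bigr),$$

where the $H_u:\Omega^k\to\Omega$ are homomorphisms that depend monotonically on $u$. They are defined on all of $\Omega^k$ because the logic is ordinary. Put

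$$F_i(u,w)=H_u(0,\dots,0,r_i(w),0,\dots,0).$$

Each $F_i$ is monotone, and $F_i\le F$. Each $H_u$ preserves subconvex combinations, so it is the restriction of a linear map. Hence $F=\sum_iF_i$. Moreover $\lambda F_i(u,w)$ is a linear functional depending only on $u$, applied to $r_i(w)\in\mathbb R^D$. This gives the rank bound.

**Step 3: comparing the values.** Let $Q=\{0\}\cup\bigcup_iF_i(P)$. All elements of this finite set are below $F(\top)$. Let $C$ be the convex cone generated by the vectors $s-r$ with $r\le s$ in $Q$.

If $\lambda$ is nonnegative on $C$, then every $\lambda F_i$ lies in $K$. So (5) gives $\lambda(F(\zeta)-F(\xi))\ge0$. By Farkas' lemma, $F(\zeta)-F(\xi)\in C$. Taking convex combinations of the generators, we obtain

$$F(\zeta)-F(\xi)=\kappa(s-r)\qquad\text{with }\kappa\ge0\text{ and }r\le s\le F(\top)\text{ in }\Omega .$$

Choose an integer $m\ge1$ with $t:=\kappa/(2m)\le\varepsilon$. Put $z_j=(1-\frac jm)F(\xi)+\frac jmF(\zeta)\in\Omega$. For $0\le j<m$,

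$$\tfrac12z_j+tr\ \le\ \tfrac12z_j+ts\ =\ \tfrac12z_{j+1}+tr .$$

Therefore

$$F(\xi')=\tfrac12z_0\ \le\ \tfrac12z_0+tr\ \le\ \tfrac12z_m+tr\ \le\ \tfrac12z_m+\varepsilon F(\top)=F(\zeta').$$

This proves claim 2. ∎

## 6. No polyadic logic for probabilistic metric traces

Let $G=\mathcal D(\mathcal A\otimes-)$ on $\mathsf{Met}$. Write $d^{\rm tr}(x,y)$ for the supremum over $n$ of the Kantorovich distance between the length-$n$ trace distributions of $x$ and $y$.

Following [F25], a *coalgebraic modal logic* $\mathcal L$ has:

- truth constants in $[0,1]$;
- nonexpansive propositional operators $[0,1]^k\to[0,1]$;
- nonexpansive modalities $L:\mathcal D(\mathcal A\otimes[0,1]^k)\to[0,1]$.

The arities are finite but need not be bounded. No operator is assumed to be affine. We write $\varphi(x)$ for the value of $\varphi$ at $x$. If $\gamma(x)=\sum_ip_i\delta_{(c_i,x_i)}$, then

$$L(\vec\psi)(x)=L\Bigl(\sum_ip_i\,\delta_{(c_i,\vec\psi(x_i))}\Bigr).$$

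A formula is *uniform* if all occurrences of truth constants lie under the same number of modalities. The logical distance $d^{\mathcal L}(x,y)$ is the supremum of $|\varphi(x)-\varphi(y)|$ over uniform $\varphi$. Since propositional operators are nonexpansive, it suffices to consider formulae that begin with a modality.

**Theorem D.** *Suppose $v=d(a,b)\in(0,1)$ for some labels $a,b$. No coalgebraic modal logic satisfies both of the following on all finite systems:*

- **(H1)** $d^{\mathcal L}\le d^{\rm tr}$;
- **(H2)** $d^{\mathcal L}(x,y)=1$ *whenever* $d^{\rm tr}(x,y)=1$.

*In particular, no such logic is characteristic.*

As in the unary case [F25], the aim is to show that modalities respect convex combinations. The new difficulty is that (H1) constrains a $k$-ary modality only on the joint ranges of $k$ formulae of matching depth. These ranges might be thin subsets of the cube, and the formulae might be nonlinear.

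We first find many formulae of matching depth. We then use concentration of measure to make them locally affine with prescribed values, in the limit. Finally we show that local affineness propagates.

Assume (H1) and (H2) for the rest of the section.

### 6.1 Notation

All systems are finite and carry the discrete metric. Let $z$ be a state with an $a$-loop of probability 1. Let $c.x$ be a state with transition $\delta_{(c,x)}$, and extend this notation to words $u.x$. Let $\bigoplus_ip_ix_i$ be a state with transition $\sum_ip_i\gamma(x_i)$. Its trace distributions are the corresponding mixtures.

Write $x\perp y$ if, for all large $n$, every length-$n$ trace of $x$ has distance 1 from every length-$n$ trace of $y$. This implies $d^{\rm tr}(x,y)=1$.

Put $N=\lceil1/v\rceil$. There are arbitrarily large sets of nonempty words of equal length at pairwise distance 1: take distinct words of equal length over $\{a,b\}$ and repeat each letter $N$ times. Call such words *far*.

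Call a set $\Psi$ of uniform formulae *compatible* if $L(\psi_1,\dots,\psi_k)$ is uniform for every modality $L$ and all $\psi_i\in\Psi$. The subformulae lying under exactly $j$ modalities in a uniform formula form a compatible set.

### 6.2 Formulae of matching depth

**Lemma 2.** *Let $x_i\perp y_i$ for $i=1,\dots,q$, and let $0<\varepsilon<1$. There is a finite compatible set $\Psi$ such that, for each $i$, some $\psi\in\Psi$ has $|\psi(x_i)-\psi(y_i)|>1-\varepsilon$.*

*Proof.* Choose far words $u_1,\dots,u_q$, of length $j$ say. Put

$$x=\bigoplus_i\tfrac1q\,u_i.x_i,\qquad y=\bigoplus_i\tfrac1q\,u_i.y_i .$$

Then $x\perp y$. By (H2), some uniform $\varphi$ has $|\varphi(x)-\varphi(y)|>1-\varepsilon/q$.

Let $\Psi_l$ consist of the subformulae of $\varphi$ under exactly $l$ modalities. Put $e_l(s,t)=\max_{\psi\in\Psi_l}|\psi(s)-\psi(t)|$, with $\max\emptyset=0$. If $\gamma(s)=\sum_ip_i\delta_{(c_i,s_i)}$ and $\gamma(t)=\sum_ip_i\delta_{(c_i,t_i)}$, then

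$$e_l(s,t)\le\sum_ip_i\,e_{l+1}(s_i,t_i).$$

This follows by induction on the formulae in $\Psi_l$, using nonexpansiveness of the operators and the coupling that matches equal indices.

Applying the inequality $j$ times gives $1-\varepsilon/q<\frac1q\sum_ie_j(x_i,y_i)$. Every $e_j(x_i,y_i)$ is at most 1, so each exceeds $1-\varepsilon$. Take $\Psi=\Psi_j$. ∎

### 6.3 Locally affine formulae

A *patch* is a pair $(\ell,J)$, where $J=[t_0,t_1]\subseteq[0,1]$ and $\ell$ is an affine function satisfying

$$|J|\le\ell(t)\le1-|J|\qquad\text{for all }t\in[0,1].$$

Here $|J|=t_1-t_0$ may be $0$. The patch is *rational* if $t_0,t_1,\ell(0),\ell(1)$ are rational.

Lemma 2 does not control the sign of $\psi(x_i)-\psi(y_i)$, and the logic need not have negation. We fix the signs by concentration of measure, in the manner of Gromov and Milman [GM]. We use the following theorem.

> **Maurey's theorem** [M]. For all $\sigma,\kappa>0$, the following holds for every sufficiently large finite set $V$. If $E$ contains at least half of the permutations of $V$, then all but a fraction $\kappa$ of the permutations differ from some member of $E$ in at most $\sigma|V|$ points.

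**Lemma 3.** *Let finitely many rational patches and $0<\varepsilon<1$ be given. There are states $s_0,s_1$ and a compatible set $\Psi$ with the following property. Put $s(t)=(1-t)s_0\oplus ts_1$. For each given patch $(\ell,J)$, some $\psi\in\Psi$ satisfies*
$$|\psi(s(t))-\ell(t)|\le\varepsilon\qquad\text{for all }t\in J.$$

*Proof.* Let $V$ be the disjoint union of six sets $B_0,B_1,B_0',B_1',C,C'$, each of size $n$. Choose $n$ so that $n\ell(0)$ and $n\ell(1)$ are integers for every given patch. Also take $n$ large enough for Maurey's theorem, with $\sigma=\varepsilon/24$ and $\kappa$ less than the reciprocal of the number of patches.

Let $\rho_t$ be the distribution on $V$ with mass $(1-t)/n$ at each point of $B_0$ and mass $t/n$ at each point of $B_1$.

*Two distributions for each patch.* Fix a patch $(\ell,[t_0,t_1])$. Put $\theta_i=\ell(i)$ for $i=0,1$, and put $\tau_0=1-t_0$ and $\tau_1=t_1$.

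Split $B_i$ into a set $S_i$ of size $\theta_in$ and its complement $R_i$. Enlarge the smaller of the two by points of $B_i'$ until both have size $n\max(\theta_i,1-\theta_i)$.

Let $\zeta$ give mass $\tau_i/n$ to each point of $S_i$. Let $\xi$ give mass $\tau_i/n$ to each point of $R_i$. In each case the mass used is

$$\sum_i\tau_i\max(\theta_i,1-\theta_i)\le(1+|J|)(1-|J|)\le1 .$$

Spread the remaining mass uniformly over $C$ for $\zeta$, and over $C'$ for $\xi$.

The distributions $\xi,\zeta$ have disjoint supports, and all their point masses are at most $1/n$. Some involution $\iota$ of $V$ exchanges them.

For $t\in J$ we have $1-t\le\tau_0$ and $t\le\tau_1$. Hence

$$\sum_{p\in V}\min(\rho_t(p),\zeta(p))=\ell(t),\qquad \sum_{p\in V}\min(\rho_t(p),\xi(p))=1-\ell(t).$$

In terms of total variation distance, this says

$$\mathrm{TV}(\rho_t,\xi)=\ell(t),\qquad \mathrm{TV}(\rho_t,\zeta)=1-\ell(t). \tag{6}$$

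*Fixing the signs.* Choose far words $(u_p)_{p\in V}$. For a distribution $\omega$ on $V$, put $[\omega]=\bigoplus_p\omega(p)\,u_p.z$. Distributions with disjoint supports give states related by $\perp$. By (H1), every uniform $\psi$ satisfies

$$|\psi[\omega]-\psi[\omega']|\le\mathrm{TV}(\omega,\omega'). \tag{7}$$

Apply Lemma 2, with $\varepsilon/2$, to the pairs $([\pi\xi],[\pi\zeta])$ for all given patches and all permutations $\pi$ of $V$. Let $\Psi$ be the resulting set. For each patch define

$$\Phi(\pi)=\max_{\psi\in\Psi}\bigl(\psi[\pi\zeta]-\psi[\pi\xi]\bigr).$$

For every $\pi$, at least one of $\Phi(\pi)$ and $\Phi(\pi\iota)$ exceeds $1-\varepsilon/2$. So $\Phi>1-\varepsilon/2$ on at least half of the permutations.

Suppose $\pi$ and $\pi'$ differ in at most $\sigma|V|$ points. Then $\mathrm{TV}(\pi\zeta,\pi'\zeta)\le6\sigma$, and likewise for $\xi$. By (7), $|\Phi(\pi)-\Phi(\pi')|\le12\sigma=\varepsilon/2$. Maurey's theorem and a union bound now give a single $\pi$ with $\Phi(\pi)>1-\varepsilon$ for every given patch.

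Put $s_i=[\pi\rho_i]$, so that $s(t)$ has the same transition as $[\pi\rho_t]$. For each patch, some $\psi\in\Psi$ has $\psi[\pi\xi]<\varepsilon$ and $\psi[\pi\zeta]>1-\varepsilon$. By (6) and (7), for $t\in J$,

$$\ell(t)-\varepsilon\ \le\ \psi[\pi\zeta]-(1-\ell(t))\ \le\ \psi(s(t))\ \le\ \psi[\pi\xi]+\ell(t)\ \le\ \ell(t)+\varepsilon .\qquad∎$$

**Lemma 4.** *There is a set $\mathcal F$ of nonexpansive functions $[0,1]\to[0,1]$, compact in the uniform norm, with the following properties.*

**(F1)** *For every $k$-ary modality $L$, label $c$, tuple $\vec f\in\mathcal F^k$ and $t,t',\lambda\in[0,1]$,*
$$L\bigl(\delta_{(c,\vec f(\lambda t+(1-\lambda)t'))}\bigr)=L\bigl(\lambda\delta_{(c,\vec f(t))}+(1-\lambda)\delta_{(c,\vec f(t'))}\bigr).$$

**(F2)** *For every patch $(\ell,J)$, some $f\in\mathcal F$ equals $\ell$ on $J$. In particular, for all $t,r\in[0,1]$, some $f\in\mathcal F$ has $f(t)=r$.*

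*Proof.* Enumerate the rational patches. At stage $m$, apply Lemma 3 to the first $m$ patches with $\varepsilon=1/(m+1)$. This gives states $s^m(t)$ and compatible formulae $\psi_{l,m}$ for $l\le m$. Put $f_{l,m}(t)=\psi_{l,m}(s^m(t))$. These functions are nonexpansive by (H1).

Tuples of functions from a single stage satisfy (F1). Indeed, the two sides are the values of the uniform formula $L(\vec\psi)$ at the states

$$c.s^m(\lambda t+(1-\lambda)t')\qquad\text{and}\qquad\lambda\,c.s^m(t)\oplus(1-\lambda)\,c.s^m(t').$$

These states have the same trace distributions, so the values agree by (H1).

By Arzelà–Ascoli and diagonalization, there is a subsequence of stages along which $f_{l,m}$ converges uniformly, to $f_l$ say, for every $l$. Let $\mathcal F$ be the closure of $\{f_l:l\ge1\}$. It is compact, and (F1) passes to limits because modalities are nonexpansive.

Property (F2) holds for rational patches by construction. Every patch is a limit of rational patches: if $|J|>0$, first shrink $J$ slightly to leave room for approximating $\ell$. Compactness and equicontinuity then give (F2) in general. ∎

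### 6.4 Rigidity

**Lemma 5.** *If $f,g\in\mathcal F$ agree at $t$ and $t'$, then they agree between $t$ and $t'$.*

*Proof.* Suppose they differ at $t''=\lambda t+(1-\lambda)t'$. Without loss of generality, $p=f(t'')<q=g(t'')$. Let $L$ be any modality, of arity $k$, and put

$$h(r)=L(\delta_{(a,r)}),\qquad r\in[0,1]^k .$$

The function $h$ is nonexpansive for the supremum distance.

*Changing one coordinate from $p$ to $q$ does not change $h$.* To see this, use (F2) to choose, for each other coordinate, a member of $\mathcal F$ with the required value at $t''$. Complete the tuple once with $f$ and once with $g$. The right sides of (F1) coincide for these two tuples, so the left sides do too.

Now let $0\le r\le r'\le1$. One can travel between $r$ and $r'$ directly, at cost $r'-r$. One can also use a free jump between $p$ and $q$, at cost $|r-p|+|r'-q|$. The two costs add up to

$$(r'+|r'-q|)+(|r-p|-r)\le(2-q)+p .$$

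So one of the routes costs at most $\Gamma:=1-(q-p)/2<1$.

Given two points of $[0,1]^k$, move all coordinates simultaneously along such routes, at speed at most 1. This takes time at most $\Gamma$. The finitely many jumps, performed one at a time, leave $h$ unchanged. Between jumps, $h$ changes at rate at most 1. Hence any two values of $h$ differ by at most $\Gamma$.

The bound $\Gamma$ does not depend on $L$. Therefore $d^{\mathcal L}(a.x,a.y)\le\Gamma<1$ for all states $x,y$. Taking $x\perp y$ contradicts (H2). ∎

**Lemma 6.** *The set $\mathcal F$ contains every affine function $[0,1]\to[0,1]$.*

*Proof.* Since $\mathcal F$ is closed, it suffices to treat an affine $\ell$ with values in $[2e,1-2e]$ for some $e>0$. By (F2), some $f\in\mathcal F$ equals $\ell$ on $[0,e]$. Let $t^*\ge e$ be maximal such that $f=\ell$ on $[0,t^*]$, and suppose $t^*<1$.

Put $t_-=t^*-e/2$. For $t>t^*$, let $\ell_t$ be the affine function that agrees with $f$ at $t_-$ and $t$. By continuity, $\ell_t\to\ell$ as $t\downarrow t^*$. So $(\ell_t,[t_-,t])$ is a patch for some $t>t^*$.

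By (F2), some $g\in\mathcal F$ equals $\ell_t$ on $[t_-,t]$. By Lemma 5, $f=g=\ell_t$ on this interval. But $f=\ell$ on $[t_-,t^*]$, so $\ell_t=\ell$. This contradicts the maximality of $t^*$. ∎

### 6.5 Proof of Theorem D

Every segment in $[0,1]^k$ is parametrized by a tuple of affine functions. By Lemma 6 and (F1), every $k$-ary modality therefore satisfies

$$L\bigl(\delta_{(c,\lambda r+(1-\lambda)r')}\bigr)=L\bigl(\lambda\delta_{(c,r)}+(1-\lambda)\delta_{(c,r')}\bigr)\qquad\text{for all }r,r'\in[0,1]^k. \tag{8}$$

Put $x=a^{N-1}.z$ and $y=b^{N-1}.z$. Then $a.x\perp b.y$, and

$$\kappa:=d^{\rm tr}(x,y)=(N-1)v\in(0,1).$$

Let $L(\vec\psi)$ be uniform, and put $p=\vec\psi(x)$ and $q=\vec\psi(y)$. By (H1), $\|p-q\|_\infty\le\kappa$. Define

$$m_i=\min(p_i,q_i,1-\kappa),\qquad r_i=\frac{m_i}{1-\kappa},\qquad p_i'=\frac{p_i-m_i}{\kappa},\qquad q_i'=\frac{q_i-m_i}{\kappa}.$$

Then $r,p',q'\in[0,1]^k$, and

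$$p=(1-\kappa)r+\kappa p',\qquad q=(1-\kappa)r+\kappa q'.$$

By (8), the values of $L(\vec\psi)$ at $a.x$ and $b.y$ are the values of $L$ at

$$(1-\kappa)\delta_{(a,r)}+\kappa\delta_{(a,p')}\qquad\text{and}\qquad(1-\kappa)\delta_{(b,r)}+\kappa\delta_{(b,q')}.$$

These distributions have Kantorovich distance at most $(1-\kappa)v+\kappa$. Hence

$$d^{\mathcal L}(a.x,b.y)\le1-(1-\kappa)(1-v)<1,$$

which contradicts (H2). ∎

## 7. The resulting classification

Theorems B, C and D combine as follows.

**Corollary.** *Let the label space be finite and nonempty.*

1. *Probabilistic trace inclusion has an ordinary characteristic graded logic with finite-dimensional truth values if and only if the labels are discretely ordered.*
2. *Probabilistic trace distance has a characteristic coalgebraic modal logic if and only if distinct labels have distance 1.*
3. *For every such label space, both semantics have a $[0,1]$-valued characteristic guarded logic with a single modality of finite arity.*
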